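\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
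\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{\textbf{\scshape The Brauer--Hasse--Noether problem for function fields over higher local fields and arithmetic applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

{\footnotesize
\textbf{R\'esum\'e.} Pour une courbe sur un corps local sup\'erieur quelconque, on montre que les classes de Brauer partout localement triviales forment un groupe $(\QZ)^r$, partie sauvage comprise, et on lit $r$ sur les graphes de r\'eduction it\'er\'es. Ceci r\'epond \`a une question de Colliot-Th\'el\`ene. Sur les corps de s\'eries de Laurent it\'er\'ees \`a coefficients $p$-adiques ou complexes, on traite tous les degr\'es et on caract\'erise les courbes o\`u vaut le principe de Hasse pour les groupes simplement connexes quasi-d\'eploy\'es. En toute dimension, on d\'ecrit les classes de Brauer nulles en tout point ferm\'e.

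\medskip
\textbf{Abstract.} For a curve over an arbitrary higher local field, we show that the everywhere locally trivial Brauer classes form a group $(\QZ)^r$, wild part included, and we read $r$ off the iterated reduction graphs. This answers a question of Colliot-Th\'el\`ene. Over iterated Laurent series fields with $p$-adic or complex coefficients we treat all cohomological degrees, and we characterize the curves on which the Hasse principle holds for quasi-split simply connected groups. In any dimension we describe the Brauer classes that vanish at all closed points, extending a theorem of Saito and Sato to higher local fields.
\par}

\section{\scshape Introduction}

\subsection{Context and motivation}

By the Brauer--Hasse--Noether theorem, a central simple algebra over a global field is split as soon as it is split at every place. The same holds for the function field of a curve over a local field, with the closed points of the curve as places (Lichtenbaum \cite{Li}, and Saito \cite{Sa2} for the $p$-part in characteristic $p$). It fails over $\CC((t))$, where Douai computed the defect \cite{Do}. In higher dimension, a Brauer class on a variety over a local field vanishes at all closed points exactly when it extends to a given regular proper model. This is due to Colliot-Th\'el\`ene and Saito \cite{CS} and Saito and Sato \cite{SS}; for positive characteristic see Krishna and Majumder \cite{KM}.

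Now let $K$ be the function field of a curve over a $d$-local field $k$. Izquierdo \cite{Iz1}, extending work of Harari and Szamuely \cite{HS}, proved Poitou--Tate dualities over $K$. The defect $\Sha^2(K,\Gm)$ of the Brauer--Hasse--Noether theorem governs how they can be used. It is the reason why Tate--Shafarevich groups of tori may be infinite, and its vanishing is assumed both in the Poitou--Tate sequences for tori and in the results on reductive groups. Sufficient conditions for vanishing, and examples of non-vanishing, are given in \cite[\S5]{Iz1} and \cite{Iz2}. At the end of \cite[\S5.1]{Iz1} one finds a question of Colliot-Th\'el\`ene: is this group always a power of $\QZ$?

The group is the case $i=2$ of the family $\Sha^i(K,\QZ(i-1))$, $1\le i\le d+2$. The two extreme members are dual to each other. They were computed by Saito \cite{Sa1} and Kato \cite{Ka2} for $d=1$, and the top one by Gambardella \cite{Gam} over iterated Laurent series fields with $p$-adic coefficients, by induction on the components of a special fibre. The intermediate degrees are the ones that control algebras, quadratic forms and the Rost invariant. For those, one has to pass from triviality at closed points to information along the special fibre. In \cite{Iz1} this passage needs good reduction and a further hypothesis on horizontal curves. When the residue field has characteristic $p$, one also has to exclude wild ramification.

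We prove one statement, Theorem \ref{prop}, that makes this passage in any dimension and with no hypothesis on the reduction. Its proof pairs a class with Milnor symbols and uses a reciprocity law. Saito and Sato used this idea for varieties over local fields, in the language of Parshin chains \cite[\S3]{SS}.

\subsection{Organisation of the article and statement of the main theorems}

Section 1 contains two preliminary lemmas. Section 2 treats varieties of any dimension.

\begin{theorem}[Theorems \ref{prop} and \ref{ss}]\label{A}
Let $k$ be a $d$-local field, $d\ge1$, with uniformizer $\pi$. Let $X$ be an integral $k$-variety and $\alpha\in\Br(X)$.
\begin{itemize}
\item[(i)] If $\alpha$ vanishes at every closed point, it vanishes in the henselization of $k(X)$ at every flag valuation (Definition \ref{flag}).
\item[(ii)] Suppose that $X$ has a regular proper flat model $\XX$ over $\OO_k$ whose special fibre has regular reduced components. Then $\alpha$ vanishes at every closed point of $X$ if and only if it vanishes in $\Br(\OO^h_{\XX,z}[1/\pi])$ for every closed point $z$ of $\XX$.
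\end{itemize}
\end{theorem}

Section 3 treats curves. Reduce a curve $X$ modulo $\pi$, then reduce each component of the special fibre, and so on. Let $b_j$ be the total number of loops in the reduction graphs of the curves met over the $j$-local residue field. If the process ends over $\CC$, let $b_{-1}$ be the sum of the genera of the last curves. Definition \ref{bj} gives the details. Define integers $r_i$ by
\begin{equation}\label{P}
\sum_{i} r_i\,T^i=\sum_{j=-1}^{d} b_j\,(T+T^{j+2})\,(1+T)^{d-j}.
\end{equation}
Some statements use the standing hypothesis of \cite{Iz1}:
\begin{itemize}
\item[\textbf{(H)}] \emph{$k=k_1((t_2))\cdots((t_d))$ with $k_1$ a $p$-adic field, or $k=\CC((t_0))\cdots((t_d))$.}
\end{itemize}

\begin{theorem}[Theorem \ref{main} and Corollary \ref{bhn}]\label{B}
Let $K$ be the function field of a regular projective curve over a $d$-local field $k$.
\begin{itemize}
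\item[(i)] In every characteristic, $\Sha^2(K,\Gm)\cong(\QZ)^{r_2}$, where
\[r_2=\sum_{j=1}^{d}(d-j)\,b_j+(d+1)(b_0+2b_{-1}).\]
For $d\ge1$, the Brauer--Hasse--Noether theorem therefore holds over $K$ if and only if $b_j=0$ for all $j<d$.
\item[(ii)] Under (H), $\Sha^i(K,\QZ(i-1))\cong(\QZ)^{r_i}$ for every $i\ge1$.
\end{itemize}
\end{theorem}

Part (i) answers Colliot-Th\'el\`ene's question. It includes the $p$-primary part over fields such as $\mathbb{F}_p((t_1))((t_2))$ and $\mathbb{Q}_p\{\{t\}\}$, to which the dualities of \cite{Iz1} do not apply.

Section 4 turns to torsors. For $d\ge2$, the results of \cite[\S7.2]{Iz1} cover groups of small rank, and for $E_8$ they give only a zero-cycle of degree one, when $d=2$.

\begin{theorem}[Theorems \ref{e8} and \ref{hasse}]\label{C}
Assume (H) and $d\ge1$. Whenever $E_8$ occurs and $k_1$ is $p$-adic, assume $p>5$.
\begin{itemize}
\item[(i)] A $K$-torsor under split $E_8$ that has a zero-cycle of degree one is trivial. If $r_3=r_5=0$, torsors under split $E_8$ satisfy the Hasse principle.
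\item[(ii)] The following are equivalent: all $b_j$ vanish; quadratic forms over $K$ are determined by their localizations; the Hasse principle holds for torsors under every quasi-split absolutely almost simple simply connected $K$-group.
\end{itemize}
\end{theorem}

Three cases are not settled here: degrees $i\ge3$ without (H), type $E_8$ for $p\le5$, and groups that are not quasi-split.

\subsection{Notation}

\textbf{Higher local fields.} We follow \cite{Iz1}. The field $\CC$ is $(-1)$-local, finite fields are $0$-local, and a complete discretely valued field with $(d-1)$-local residue field is $d$-local. When the $d$-local field $k$ is neither finite nor $\CC$, we write $\OO_k$, $\pi$ and $\kappa$ for its valuation ring, a uniformizer and its residue field.

\medskip
\textbf{Cohomology.} For a field $F$, let $H^i(F)=H^i(F,\QZ(i-1))$ be Kato's group. In characteristic $p$ its $p$-part is defined by logarithmic de Rham--Witt sheaves. Milnor symbols act on these groups by cup product. For a scheme $S$ we put $H^1(S)=H^1(S,\QZ)$ and $H^2(S)=\Br(S)=H^2(S,\Gm)$. For $i\ge3$ and $S$ over $\mathbb{Q}$, we put $H^i(S)=H^i(S,\QZ(i-1))$. A henselian local ring has the same $H^i$ as its residue field. We write $H^i(S)^\perp$ for the subgroup of classes that vanish at every closed point. In characteristic zero, the norm residue theorem identifies $H^i(F,\mu_n^{\otimes(i-1)})$ with the $n$-torsion of $H^i(F)$.

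\medskip
\textbf{Tate--Shafarevich groups.} A \emph{curve} is an integral regular projective scheme of dimension one over a field. If $X$ is a curve with function field $K$ and $i\ge 1$, put
\[\Sha^i(X)=\Ker\Big(H^i(K)\to\prod_{v\in X^{(1)}}H^i(K_v)\Big),\qquad \Sha^0(X)=0,\]
where $K_v$ is the completion at $v$. Thus $\Sha^2(X)=\Sha^2(K,\Gm)$.

\medskip
\textbf{Admissible degrees.} If $k$ is neither finite nor $\CC$, we call $i$ \emph{admissible} when $1\le i\le d+1$ and either $i\le2$ or (H) holds. If some $i\ge3$ is admissible, then $\kappa$ has characteristic zero and satisfies (H).

\subsection{Some reminders on Kato's groups}

\begin{itemize}
\item[(R1)] If $F$ is $m$-local with residue field $f$, the residue $H^{m+1}(F)\to H^m(f)$ is an isomorphism, and both groups are isomorphic to $\QZ$ \cite[\S3]{Ka1}.
\item[(R2)] Let $F$ be $m$-local and $1\le i\le m$. Suppose that $i\le2$ or that $F$ satisfies (H). For each nonzero $\alpha\in H^i(F)$ there is a symbol $a$ of length $m+1-i$ with $\alpha\cup a\ne0$. For finite last residue field and $i\le2$, this is part of Kato's class field theory \cite[\S3]{Ka1} (see \S3.4 there for the Brauer group). Under (H) it follows from local duality (\cite[I.2.17]{Mi}, \cite[\S0.4]{Iz1}) and the norm residue theorem.
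\item[(R3)] Let $F$ be a henselian discretely valued field with uniformizer $\varpi$ and residue field $f$. Suppose that $i\le2$ or $\operatorname{char}f=0$. Then $(\beta,\chi)\mapsto\beta+\chi\cup\{\varpi\}$ identifies $H^i(f)\oplus H^{i-1}(f)$ with the group of classes in $H^i(F)$ killed by an unramified extension. For $i=1$ the second summand is omitted. The identification commutes with unramified extensions.
\item[(R4)] Let $R$ be an excellent normal local domain of dimension two, with fraction field $F$ and residue field $E$. Let $q\ge0$. If $\operatorname{char}E=p>0$, assume $[E:E^p]\le p^{q-1}$. Then the residues form a complex
\[H^{q+2}(F)\to\bigoplus_{\operatorname{ht}\fp=1}H^{q+1}(\kappa(\fp))\to H^q(E)\]
\cite[Proposition 1.7]{Ka2}. The residue at $\fp$ factors through the henselization of $F$ at $\fp$.
\end{itemize}

\section{\scshape Some preliminary results}

\begin{lemma}\label{cont}
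Let $F$ be a henselian discretely valued field and $\alpha\in H^i(F)$, $i\ge1$. Then $\alpha\cup\{u\}=0$ for all $u$ close enough to $1$. Hence $\alpha\cup\{a_1,\dots,a_s\}$ is a locally constant function of $(a_1,\dots,a_s)$.
\end{lemma}

\begin{proof}
Some finite separable extension $F'/F$ kills $\alpha$. By the implicit function theorem, every $u$ close to $1$ is the norm of some $u'\in F'$. Then $\alpha\cup\{u\}=\operatorname{Cor}(\alpha_{F'}\cup\{u'\})=0$. The second assertion follows by multilinearity.
\end{proof}

We need (R1) and (R2) for henselian fields. Call $F$ \emph{henselian $m$-local} if there are fields $F=F_0,F_1,\dots,F_s$ such that $F_s$ is $(m-s)$-local and, for $j<s$, $F_j$ is the fraction field of an excellent henselian discrete valuation ring with residue field $F_{j+1}$.

\begin{lemma}\label{hens}
Let $F$ be henselian $m$-local.
\begin{itemize}
\item[(i)] If $s\ge1$, the residue $H^{m+1}(F)\to H^m(F_1)$ is bijective.
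\item[(ii)] The conclusion of (R2) holds for $F$ if $i\le2$ or if $F_s$ satisfies (H).
\end{itemize}
\end{lemma}

\begin{proof}
By induction on $s$, we construct a separable extension $\hat F/F$ which is $m$-local, has the same uniformizers and the same field $F_s$, and satisfies:
\begin{itemize}
\item[($*$)] every $F$-scheme of finite type with an $\hat F$-point has an $F$-point.
\end{itemize}
For $s=0$ take $\hat F=F$. Otherwise let $O$ be the valuation ring of $F$, with uniformizer $\varpi$. Choose a complete discrete valuation ring $O'\supset O$ with uniformizer $\varpi$ and residue field $\hat F_1$, and put $\hat F=O'[1/\varpi]$. Since $\hat F_1/F_1$ is separable, $O\to O'$ is formally smooth. Since $O$ is excellent, this map is regular \cite{An}. So $\hat F/F$ is separable, and $O'$ is a filtered colimit of smooth $O$-algebras \cite{Po}. A given $\hat F$-point is then defined over $A[1/\varpi]$ for one such algebra $A$. The algebra $A/\varpi$ has an $\hat F_1$-point, hence an $F_1$-point, and this lifts to an $O$-point of $A$. This proves ($*$).

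The field $\hat F$ is the union of its smooth $F$-subalgebras, and each of them has an $F$-point by ($*$). An identity between cohomology classes over $\hat F$ holds over one of these subalgebras, and can therefore be specialized to $F$. In particular, $H^j(F)\to H^j(\hat F)$ is injective for all $j$. It is bijective for $j=m+1$. Indeed, by (R1), every class in $H^{m+1}(\hat F)$ is the product of a class lifted from the last residue field and the symbol of a system of parameters, and these parameters can be chosen in $F$. The same applies to $F_1$, so (i) follows from (R1).

Let $\alpha\in H^i(F)$ be nonzero. It stays nonzero over $\hat F$. By (R2), $\alpha\cup a=\gamma_{\hat F}$ for some symbol $a$ over $\hat F$ and some nonzero $\gamma\in H^{m+1}(F)$. Specializing this identity gives (ii).
\end{proof}

\section{\scshape Varieties of arbitrary dimension}

In this section $k$ is neither finite nor $\CC$.

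\begin{definition}\label{flag}
Let $L/k$ be finitely generated of transcendence degree $n$. A \textbf{flag valuation} of $L$ is a composite $w=(w_0,\dots,w_n)$ of discrete valuations, with successive residue fields $L_0,\dots,L_n$, such that:
\begin{itemize}
\item[$\bullet$] $w_0$ restricts to a positive multiple of the valuation of $k$;
\item[$\bullet$] $w_1,\dots,w_n$ are trivial on $\kappa$;
\item[$\bullet$] $L_j$ has transcendence degree $n-j$ over $\kappa$.
\end{itemize}
We call $\bar w=(w_1,\dots,w_n)$ a \textbf{flag} of $L_0/\kappa$, and write $L_w$ for the henselization of $L$ at $w$.
\end{definition}

The $w_j$ are divisorial. So the $L_j$ are finitely generated over $\kappa$, and $L_n$ is $(d-1)$-local. The field $L_w$ is the unramified extension, with residue field $(L_0)_{\bar w}$, of the henselization of $L$ at $w_0$. A henselian local ring that is ind-\'etale over an excellent local ring is excellent \cite{Gre}. Hence $L_w$ is henselian $(n+d)$-local.

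\begin{theorem}\label{prop}\textbf{(From closed points to flag valuations)}\\
Let $X$ be an integral $k$-scheme of finite type, with function field $L$, and let $i$ be admissible. Every $\alpha\in H^i(X)^\perp$ vanishes in $H^i(L_w)$ for every flag valuation $w$ of $L$.
\end{theorem}

\begin{proof}
We use induction on $n=\dim X$. For $n=0$ the conclusion is the hypothesis. Let $n\ge1$.

\medskip
$\bullet$ \emph{A two-dimensional local ring.} Choose a finitely generated $\OO_k$-subalgebra $A$ of the valuation ring of $(w_0,w_1)$, with fraction field $L$, containing lifts of generators of $L_0/\kappa$ and of $L_1/\kappa$. Replace $A$ by its normalization. The centres $\eta$ of $w_0$ and $y$ of $(w_0,w_1)$ on $A$ have residue fields $L_0$ and $L_1$. By the dimension formula, they have heights $1$ and $2$.

Let $E$ be the henselization of $L_1$ at $(w_2,\dots,w_n)$. Let $R$ be the henselian local ring that is ind-\'etale over $A_y$ and has residue field $E$. It is an excellent normal domain of dimension two; call its fraction field $F$. The rank two valuation ring of $L_w$ is henselian with residue field $E$, so it dominates $R$. Thus $F\subset L_w$.

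Let $\fq$ be the centre of $w_0$ on $R$. It lies over $\eta$, so it has height one. The normalization of $R/\fq$ is a henselian discrete valuation ring. It is dominated by the discrete valuation ring of $(L_0)_{\bar w}$, so its residue field is $E$. The intermediate field $L_0\subset\kappa(\fq)\subset(L_0)_{\bar w}$ is therefore henselian for $\bar w$, and equals $(L_0)_{\bar w}$. Consequently $L_w$ is the henselization of $F$ at $\fq$. In particular, $F$ is dense in $L_w$ for $w_0$.

Put $q=n+d-1$. If $E$ has characteristic $p$, then $[E:E^p]=p^{(n-1)+(d-1)}$, so (R4) applies to $R$. The contribution of $\fq$ to the complex (R4) is the composite of residues
\begin{equation}\label{res}
H^{n+d+1}(L_w)\to H^{n+d}(\kappa(\fq))\to H^{n+d-1}(E),
\end{equation}
which is injective by Lemma \ref{hens}(i).

\medskip
$\bullet$ \emph{The other primes.} Identify a dense open subset $U$ of $X$ with an open subset of $\Spec A[1/\pi]$. Let $\Sigma$ be the finite set of height one primes of $R$ that do not lie over $U$. It contains $\fq$.

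Let $\fp\notin\Sigma$ have height one. Its image $x\in U$ has codimension one, and $\kappa(\fp)$ is algebraic over $k(x)$. The normalization of $R/\fp$ is a henselian discrete valuation ring in which $\pi$ is a nonzero nonunit, and its residue field is finite over $E$. Compose its valuation with the extension of the valuation of $E$. This gives a henselian valuation of $\kappa(\fp)$ whose restriction $w'$ to $k(x)$ is a flag valuation. Hence $\kappa(\fp)$ contains $k(x)_{w'}$. By the induction hypothesis, applied to the closure of $x$ in $X$, the value of $\alpha$ in $H^i(\kappa(\fp))$ is zero. So $\alpha$ vanishes in the henselization of $F$ at $\fp$.

\medskip
$\bullet$ \emph{Reciprocity.} Put $s=n+d+1-i$. Since $i\le d+1$, we have $s\ge1$. Let $a_1,\dots,a_s\in L_w^\times$. By density and weak approximation, choose $c_1,\dots,c_s\in F^\times$ with $c_j$ close to $a_j$ at $\fq$, and with $c_1$ close to $1$ at the other primes of $\Sigma$. Set $\gamma=\alpha\cup\{c_1,\dots,c_s\}\in H^{q+2}(F)$.

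By Lemma \ref{cont}, $\gamma$ equals $\alpha\cup\{a_1,\dots,a_s\}$ over $L_w$, and vanishes in the henselizations at the other primes of $\Sigma$. By the previous step it also vanishes in the henselizations at the primes outside $\Sigma$. So (R4) shows that $\gamma$ is killed by \eqref{res}. Hence $\alpha\cup\{a_1,\dots,a_s\}=0$ for all choices of the $a_j$. Lemma \ref{hens}(ii) gives $\alpha=0$ in $H^i(L_w)$.
\end{proof}

\begin{remark}\label{tame}
Let $w_0$ be a discrete valuation of $L$ as in Definition \ref{flag}, with uniformizer $\varpi$. Suppose that $\alpha$ vanishes at all flag valuations that begin with $w_0$. Then (R3) shows that $\alpha=\beta+\chi\cup\{\varpi\}$ over the henselization at $w_0$, where $\beta\in H^i(L_0)$ and $\chi\in H^{i-1}(L_0)$ both vanish in $(L_0)_{\bar w}$ for every flag $\bar w$ of $L_0/\kappa$. In particular, $\alpha$ has no wild ramification at $w_0$.
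\end{remark}

\begin{theorem}\label{ss}\textbf{(Brauer classes that vanish at all closed points)}\\
Let $\XX$ be an integral regular scheme, proper and flat over $\OO_k$, with generic fibre $X$ and function field $L$. Assume that the reduced irreducible components $Z$ of the special fibre are regular. For $\alpha\in\Br(X)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\alpha\in\Br(X)^\perp$;
\item[(b)] $\alpha$ vanishes in $\Br(L_w)$ for every flag valuation $w$;
\item[(c)] $\alpha$ vanishes in $\Br(\OO^h_{\XX,z}[1/\pi])$ for every closed point $z\in\XX$.
\end{itemize}
Moreover, the residues give an exact sequence
\[0\to\Br(\XX)^\perp\to\Br(X)^\perp\to\bigoplus_Z H^1(Z)^\perp .\]
The last map is split surjective if the special fibre is integral.
\end{theorem}

\begin{proof}
Theorem \ref{prop} gives (a)$\Rightarrow$(b). A closed point $x\in X$ extends to a morphism $\Spec\OO_{k(x)}\to\XX$, which factors through some $\Spec\OO^h_{\XX,z}$. This gives (c)$\Rightarrow$(a).

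Assume (b). Remark \ref{tame} attaches to each $Z$ a residue $\chi_Z\in H^1(\kappa(Z))$ that vanishes at all flags. Each prime divisor of $Z$ is the first term of a flag, so $\chi_Z$ is unramified there. By purity of the branch locus, $\chi_Z\in H^1(Z)$. A regular system of parameters at a closed point $z\in Z$ defines a flag $\bar w$ centred at $z$, with residue field $\kappa(z)$. Since $H^1(\kappa(z))$ injects into $H^1(\kappa(Z)_{\bar w})$, we get $\chi_Z\in H^1(Z)^\perp$.

Let $B=\OO^h_{\XX,z}$. Its height one primes containing $\pi$ correspond to the components $Z$ through $z$, and $\chi_Z$ vanishes on $\OO^h_{Z,z}$. Thus $\alpha$ is unramified at all height one primes of $B$. By purity for the Brauer group \cite{Ce}, it comes from $\Br(B)=\Br(\kappa(z))$. Choose a regular system of parameters of $\OO_{\XX,z}$ whose first member is an equation of some $Z$. It defines a flag valuation $w$ with residue field $\kappa(z)$, and $B\subset L_w$. The map $\Br(B)\to\Br(L_w)$ is injective, by repeated use of (R3). So the class in $\Br(B)$ is zero, which proves (c).

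If all $\chi_Z$ vanish, purity gives $\alpha\in\Br(\XX)$, and we have just seen that $\alpha(z)=0$ for all $z$. Conversely, the elements of $\Br(\XX)^\perp$ satisfy (c). This proves exactness. Finally, suppose that the special fibre is a single reduced component $Z$. Then each $\chi\in H^1(Z)^\perp$ lifts uniquely to $\tilde\chi\in H^1(\XX)^\perp$. The class $\tilde\chi\cup\{\pi\}$ satisfies (c) and has residue $\chi$.
\end{proof}

When $\kappa$ is finite, $H^1(Z)^\perp=0$ by Chebotarev's theorem, and $\Br(\XX)^\perp=\Br(\XX)$. We then recover the equality $\Br(X)^\perp=\Br(\XX)$ recalled in the introduction.

\section{\scshape Tate--Shafarevich groups of curves}

Let $X$ be a curve over $k$, with function field $K$. If $k$ is neither finite nor $\CC$, we fix a regular projective flat model $\XX$ over $\OO_k$ whose reduced special fibre $Y$ has strict normal crossings. Such a model exists by resolution of singularities for excellent surfaces. The components $Z$ of $Y$ are curves over $\kappa$. Let $\Gamma$ be the graph with one vertex for each component and one edge for each intersection point.

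\begin{definition}\label{bj}
We define integers $b_j(X)$, for $-1\le j\le d$, recursively. If $k$ is finite, they are all zero. If $k=\CC$, then $b_{-1}(X)$ is the genus of $X$. Otherwise,
\[b_d(X)=\operatorname{rank}H_1(\Gamma,\Z),\qquad b_j(X)=\sum_Z b_j(Z)\quad(j<d).\]
The integers $r_i(X)$ are then given by \eqref{P}.
\end{definition}

Blowing up a closed point adds a projective line and preserves the homotopy type of $\Gamma$, so these numbers do not depend on the models. When $k_1$ is $p$-adic, their sum is the invariant used in \cite{Gam}.

\subsection{Passing to the special fibre}

In this subsection $k$ is neither finite nor $\CC$. For $j$ admissible, restriction is an isomorphism
\begin{equation}\label{pbc}
H^j(\XX)\cong H^j(Y).
\end{equation}
For $j\ne2$ this is proper base change. For $j=2$ it is the theorem of Artin and Grothendieck \cite[Th\'eor\`eme 3.1]{Gr}, together with the fact that nilpotents do not affect the Brauer group in dimension one.

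Let $\mathcal F$ be the sheaf $\QZ$, $\Gm$ or $\QZ(j-1)$ that defines $H^j$. Since the components meet transversally, there is an exact sequence of \'etale sheaves on $Y$
\begin{equation}\label{mv}
0\to\mathcal F_Y\to\bigoplus_Z\mathcal F_Z\to\bigoplus_{z}\mathcal F_z\to0,
\end{equation}
where $z$ runs over the intersection points.

\begin{lemma}\label{lift}
Let $j$ be admissible.
\begin{itemize}
\item[(i)] The image of $H^j(\XX)^\perp$ in $H^j(K)$ lies in $\Sha^j(X)$.
\item[(ii)] For each component $Z$ and each $\beta\in\Sha^j(Z)$, there is a class $\tilde\beta\in H^j(\XX)^\perp$ that restricts to $\beta$ at the generic point of $Z$ and to zero on the other components.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v\in X^{(1)}$. The pull-back of the class to the henselian ring $\OO_{k(v)}$ vanishes at the closed point, so it is zero. The class therefore vanishes at $v$, hence on the completed local ring at $v$.

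(ii) The class $\beta$ is everywhere unramified, so it comes from a class in $H^j(Z)$. This class lies in $H^j(Z)^\perp$, because $H^j(\kappa(z))$ injects into $H^j(\kappa(Z)_z)$ by (R3). By \eqref{mv}, it glues with zero on the other components to a class on $Y$. Lift that class by \eqref{pbc}.
\end{proof}

Let $K_Z^h$ be the henselization of $K$ along $Z$, and fix a uniformizer $\varpi_Z$. Let $i$ be admissible and $\alpha\in\Sha^i(X)$. The class $\alpha$ extends to a dense open subset $U$ of $X$, and the extension lies in $H^i(U)^\perp$ by (R3). The flags of $\kappa(Z)/\kappa$ are the closed points of $Z$. So Theorem \ref{prop} and Remark \ref{tame} give
\[\alpha=\beta_Z+\chi_Z\cup\{\varpi_Z\}\ \text{ in }H^i(K_Z^h),\qquad \beta_Z\in\Sha^i(Z),\quad\chi_Z\in\Sha^{i-1}(Z).\]
Note that this includes the triviality of $\beta_Z$ and $\chi_Z$ at the intersection points of $Y$. We obtain a homomorphism
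\[\sigma_i:\Sha^i(X)\to\bigoplus_Z\big(\Sha^i(Z)\oplus\Sha^{i-1}(Z)\big).\]

\begin{proposition}\label{step}
Let $i$ be admissible.
\begin{itemize}
\item[(i)] The kernel of $\sigma_i$ is $H^1(\Gamma,\QZ)$ if $i=1$, and is zero if $i\ge2$.
\item[(ii)] If the groups $\Sha^{i-1}(Z)$ are divisible, then $\sigma_i$ is surjective.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A class $\alpha$ in the kernel is trivial in the completion of $K$ at every codimension one point of $\XX$.

If $i=1$, purity gives $\alpha\in H^1(\XX)=H^1(Y)$, and $\alpha$ vanishes on each $Z$. By \eqref{mv}, the classes in $H^1(Y)$ that vanish on each $Z$ form the group $H^1(\Gamma,\QZ)$. Conversely, these classes inject into $H^1(K)$, and they lie in $\Ker\sigma_1$ by Lemma \ref{lift}(i).

If $i=2$, purity gives $\alpha\in\Br(\XX)=\Br(Y)$. Its image in $\Br(Z)$ is zero, since $\Br(Z)\subset\Br(\kappa(Z))\subset\Br(K_Z^h)$. By \eqref{mv} and Hilbert's Theorem 90, $\Br(Y)$ injects into $\bigoplus_Z\Br(Z)$. So $\alpha=0$.

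If $i\ge3$, then $\OO_k$ has equal characteristic zero. In that case Harbater, Hartmann and Krashen \cite[Theorem 3.3.6]{HHK} show that $H^i(K,\mu_n^{\otimes(i-1)})$ injects into the product of the same groups over the completions at the codimension one points of $\XX$. So again $\alpha=0$.

(ii) By Lemma \ref{lift}, the image contains each summand $\Sha^i(Z)$. Let $i\ge2$ and $\chi\in\Sha^{i-1}(Z)$. Let $m$ be the multiplicity of $Z$ in the special fibre, and write $\chi=m\psi$ with $\psi\in\Sha^{i-1}(Z)$. Lemma \ref{lift} gives $\tilde\psi\in\Sha^{i-1}(X)$, so $\tilde\psi\cup\{\pi\}\in\Sha^i(X)$. This class vanishes in $K_{Z'}^h$ for $Z'\ne Z$, and its second coordinate at $Z$ is $m\psi=\chi$.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{main}\textbf{(Computation of the Tate--Shafarevich groups)}\\
Let $X$ be a curve over a $d$-local field $k$, and let $i\ge1$. If $i\le2$, or if (H) holds, then
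\[\Sha^i(X)\cong(\QZ)^{r_i(X)}.\]
\end{theorem}

\begin{proof}
We use induction on $d$. If $k$ is finite, then $\Sha^1(X)=\Sha^2(X)=0$ by global class field theory. If $k=\CC$, then $\Sha^1(X)=H^1(X,\QZ)\cong(\QZ)^{2b_{-1}}$, and $H^i(K)=0$ for $i\ge2$. Both cases agree with \eqref{P}.

Otherwise, write $P_X=\sum_i r_i(X)T^i$. Definition \ref{bj} gives
\[P_X=b_d(X)\,(T+T^{d+2})+(1+T)\sum_Z P_Z .\]

$\bullet$ Let $i\le d+1$, so that $i$ is admissible. The induction hypothesis applies to $\Sha^i(Z)$ and $\Sha^{i-1}(Z)$; in particular these groups are divisible. By Proposition \ref{step}, $\sigma_i$ is surjective. Its kernel is $(\QZ)^{b_d(X)}$ for $i=1$ and zero otherwise, so the extension splits. The resulting exponent is the coefficient of $T^i$ in the identity above.

$\bullet$ Let $i\ge d+2$. Then (H) holds: either $i\ge3$, or $i=2$ and $k=\CC((t))$. For $i>d+2$, both $H^i(K)$ and $r_i$ are zero. For $i=d+2$, replace $k$ by its algebraic closure in $K$, which does not change the groups, and apply Izquierdo's duality for finite modules \cite[\S2]{Iz1}. It gives a perfect pairing of finite groups
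\[\Sha^1(K,\Z/n)\times\Sha^{d+2}(K,\mu_n^{\otimes(d+1)})\to\QZ .\]
So the $n$-torsion of the torsion group $\Sha^{d+2}(X)$ is isomorphic to $(\Z/n)^{r_1}$ for every $n$. Hence $\Sha^{d+2}(X)\cong(\QZ)^{r_1}$. Finally $r_{d+2}=r_1$, because \eqref{P} shows that $P_X(T)=T^{d+3}P_X(1/T)$.
\end{proof}

Taking the coefficient of $T^2$ in \eqref{P}, we obtain:

\begin{corollary}\label{bhn}\textbf{(Defect of the Brauer--Hasse--Noether theorem)}\\
Over any $d$-local field, $\Sha^2(K,\Gm)\cong(\QZ)^{r_2}$ with $r_2=\sum_{j=1}^d(d-j)b_j+(d+1)(b_0+2b_{-1})$. For $d\ge1$, this group is zero if and only if $b_j=0$ for all $j<d$.
\end{corollary}

\begin{example}
Let $k=k_j((t_{j+1}))\cdots((t_d))$, where $j\ge1$ and $k_j$ is $j$-local, with uniformizer $\lambda$ and residue characteristic different from $2$. Consider the elliptic curve $y^2=x(1-x)(x-\lambda)$. It has good reduction at the levels above $j$, and split multiplicative reduction at level $j$. So $b_j=1$, the other numbers vanish, and $\Sha^2(K,\Gm)\cong(\QZ)^{d-j}$. For curves of this form, \cite[\S5.1]{Iz1} exhibits a nonzero element when $j<d$.
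\end{example}

\begin{corollary}\textbf{(Tori)}\\
For every $K$-torus $T$, the group $\Sha^2(K,T)$ is the direct sum of a finite power of $\QZ$ and a group of finite exponent. Under (H), the second summand is finite.
\end{corollary}

\begin{proof}
By Shapiro's lemma and Corollary \ref{bhn}, $\Sha^2(K,P)$ is a finite power of $\QZ$ for every quasi-trivial torus $P$. By Artin's induction theorem, $T'=T^N\times P_1$ is isogenous to $P_2$ for some $N\ge1$ and some quasi-trivial $P_1,P_2$. So there are maps $\Sha^2(K,P_2)\rightleftarrows\Sha^2(K,T')$ whose composites are multiplication by some $m\ge1$. The image of $\Sha^2(K,P_2)$ is a quotient of that group by a finite subgroup, hence is a finite power of $\QZ$. It contains $m\Sha^2(K,T')$. Therefore $\Sha^2(K,T)$ has finite exponent modulo its maximal divisible subgroup, and the $\ell$-corank of that subgroup is finite and independent of the prime $\ell$. The last assertion follows from \cite[Th\'eor\`eme 0.1(i)]{Iz1}.
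\end{proof}

\section{\scshape Applications to the local-global principle}

In this section $X$ is a curve over $k$, and (H) holds.

\subsection{Torsors of type $E_8$}

Let $G$ be the split group of type $E_8$. Say that a field $F$ of characteristic zero has property (S) if every $G$-torsor over $F$ with a zero-cycle of degree one is trivial. This property passes to filtered unions of fields.

\begin{lemma}\label{laurent}
If $f$ has property (S), so has $F=f((t))$.
\end{lemma}

\begin{proof}
Let $\xi\in H^1(F,G)$ have a zero-cycle of degree one. By Steinberg's theorem, $\xi$ is split by an unramified extension. By Bruhat--Tits theory \cite[\S3]{BT}, it then comes from a class $\eta\in H^1(f,M)$, where $M$ is the reductive quotient of a maximal standard parahoric subgroup.

Let $m\le6$ be the label of the corresponding node of the extended Dynkin diagram. Then $M$ is the split semisimple subgroup of $G$ obtained by deleting this node. Its centre and its fundamental group are both isomorphic to $\mu_m$. The group $M$ embeds in the parahoric by conjugation by $\lambda(t^{1/m})$, where $\lambda$ is a cocharacter with $\lambda(\mu_m)=Z(M)$. Undoing this conjugation, and choosing the identification $Z(M)\cong\mu_m$ suitably, we find that $\xi$ is the image of $(t)\cdot\eta\in H^1(F,M)$. Here the Kummer class $(t)\in H^1(F,\mu_m)$ acts through the centre.

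\medskip
$\bullet$ \emph{Let $\ell$ be a prime dividing $m$, or any prime if $m=1$. Then $\eta$ is killed by an extension of $f$ of degree prime to $\ell$.}

Let $m'$ be the $\ell$-part of $m$. We first arrange that, over any extension of $f$, the class $(a)\cdot\eta$ depends only on $a$ modulo $m'$-th powers. This is automatic unless $m=6$. In that case $M$ has type $A_1A_2A_5$; put $\ell'=6/\ell$. The Tits algebras of the twisted group ${}_\eta M$ are multiples of a single class $\delta(\eta)\in H^2(f,\mu_6)$. After an extension of $f$ of degree a power of $\ell'$, they all have index $1$ or $\ell$. Then $\eta$ comes from a standard Levi subgroup $M'$ of $M$ whose simple factors have type $A_{\ell-1}$. The component group of $Z(M')$ is an $\ell$-group. So $\mu_{\ell'}$ lies in the split torus $Z(M')^\circ$, and Hilbert's Theorem 90 gives the required property.

Now let $f'((s))$ be an extension of $f((t))$ of degree prime to $\ell$ that kills $\xi$. We may write $t=us^e$ with $u\in f'^\times$. Adjoining a root of $s$ of order prime to $\ell$, we may assume $e\equiv1\pmod{m'}$. Then $t$ and the uniformizer $t'=us$ agree modulo $m'$-th powers. So $(t')\cdot\eta$ is trivial in $H^1(f'((t')),G)$. The corresponding twist of $G$ is thus split. It has a parahoric subgroup with reductive quotient ${}_\eta M_{f'}$, so this last group is split too. Hence $\eta_{f'}$ reduces to a Borel subgroup of $M$, and is trivial.

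\medskip
$\bullet$ \emph{Conclusion.} If $m=1$, then $M=G$ and $\eta$ has a zero-cycle of degree one. So $\eta$ and $\xi$ are trivial by (S).

In general, the obstruction $\delta(\eta)\in H^2(f,\mu_m)$ to lifting $\eta$ to the simply connected cover $M^{sc}$ vanishes, by the previous step and restriction-corestriction. So $\eta$ lifts to $M^{sc}$. There are three cases.

If all factors of $M$ have type $A$, then $\eta$ is trivial. So $\xi$ comes from a split torus and is trivial.

If $M$ has type $D_8$, then $\eta$ comes from a class in $H^1(f,\Spin_{16})$. The associated quadratic form becomes hyperbolic over an extension of odd degree, so it is hyperbolic by Springer's theorem. Since $H^1(f,\Spin_{16})\to H^1(f,\mathrm{O}_{16})$ has trivial kernel, $\eta$ is trivial, and so is $\xi$.

If $M$ has type $E_7A_1$, $E_6A_2$ or $D_5A_3$, then $\eta$ comes from a standard Levi subgroup of $G$ of type $E_7$, $E_6$ or $D_5$ contained in $M$. As $G$ is adjoint, the centre of this Levi subgroup is a split torus. It contains $\mu_m$, so the factor $(t)$ can be dropped. Thus $\xi$ comes from $H^1(f,G)$, and we are back in the case $m=1$.
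\end{proof}

\begin{theorem}\label{e8}\textbf{(Zero-cycles and the Hasse principle for $E_8$)}\\
Recall that (H) holds. If $k_1$ is $p$-adic, assume $p>5$.
\begin{itemize}
\item[(i)] Every extension of $k$ of transcendence degree at most one has property (S).
\item[(ii)] If $r_3(X)=r_5(X)=0$, then $\Sha^1(K,G)$ is trivial.
\end{itemize}
\end{theorem}

\begin{proof}
(i) It suffices to treat finitely generated extensions. We use induction on $d$. Over $\CC$ the assertion follows from Steinberg's theorem. Over a $p$-adic field, finite extensions are covered by Kneser's theorem. For function fields of $p$-adic curves with $p>5$, the Rost invariant of $G$ has trivial kernel \cite[\S5, final theorem]{CPS}, and a torsor with a zero-cycle of degree one has trivial Rost invariant.

Now let $k=\kappa((t))$. The finite extensions of $k$ have (S) by induction and Lemma \ref{laurent}. Let $F$ be the function field of a curve over $k$. Since $G$ is split, \cite[Theorem 4.3]{CPS} shows that a $G$-torsor over $F$ is trivial once it is trivial over the completion $F_v$ for every discrete valuation $v$ of $F$. So it suffices to show that each $F_v$ has (S).

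The group $1+t\OO_k$ is divisible, so $v$ vanishes on it. Hence $v\ge0$ on $t\OO_k$. Applying this to $ta^n$ for all $n$, we get $v(a)\ge0$ for all $a\in\OO_k$. So $v$ is either trivial on $k$ or induces the $t$-adic valuation. Its residue field is then finite over $k$, or of transcendence degree at most one over $\kappa$. In both cases the residue field has (S), and Lemma \ref{laurent} applies.

(ii) Let $\xi\in\Sha^1(K,G)$. Its Rost invariant lies in $\Sha^3(X)$, which is zero. For $\ell=3$ and $\ell=5$, Chernousov \cite{Ch1,Ch2} shows that a $G$-torsor with trivial Rost invariant is killed by an extension of degree prime to $\ell$. For $\ell>5$ this holds for every $G$-torsor \cite{Ti}. For $\ell=2$, Semenov \cite[Theorem 8.7]{Se} attaches to $\xi$ a class $u\in H^5(K,\Z/2)$ with the following property: $u$ vanishes over an extension $F/K$ if and only if $\xi_F$ is killed by an extension of odd degree. Here $u\in\Sha^5(X)=0$. So $\xi$ has a zero-cycle of degree one, and (i) applies.
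\end{proof}

For $d=2$ we always have $r_5=0$, and $r_3=0$ is the hypothesis $\Sha^4(\Z(2))=0$ of \cite[\S7.2.3]{Iz1}. So, apart from the excluded primes, the zero-cycle obtained there can be replaced by a rational point.

\subsection{Quadratic forms and quasi-split groups}

\begin{theorem}\label{hasse}\textbf{(Criterion for the Hasse principle)}\\
Recall that (H) holds, and let $d\ge1$. The following are equivalent:
\begin{itemize}
\item[(a)] $b_j(X)=0$ for all $j$;
\item[(b)] $\Sha^i(X)=0$ for all $i$;
\item[(c)] the map of Witt groups $W(K)\to\prod_{v\in X^{(1)}}W(K_v)$ is injective;
\item[(d)] $\Sha^1(K,G)$ is trivial for every quasi-split absolutely almost simple simply connected $K$-group $G$, where type $E_8$ is left out if $k_1$ is $p$-adic with $p\le5$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (a)$\Leftrightarrow$(b).

Assume (b). Let $q\in I^nK$ be locally hyperbolic, with $n\ge1$. Its invariant in $H^n(K,\Z/2)$ lies in $\Sha^n(X)=0$. So $q\in I^{n+1}K$ by the Milnor conjecture \cite{OVV}. As $\bigcap_nI^nK=0$, this proves (c).

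Still assuming (b), we prove (d) type by type.
\begin{itemize}
\item[$\bullet$] For split types $A_n$ and $C_n$, the set $H^1(K,G)$ is trivial.
\item[$\bullet$] For types $B_n$ and non-trialitarian $D_n$, we have $G=\Spin(q_0)$ with $q_0$ isotropic. The spinor norm is surjective, so $H^1(K,G)\to H^1(K,\mathrm O(q_0))$ has trivial kernel. Apply (c).
\item[$\bullet$] For type ${}^2A_n$, we have $G=\mathrm{SU}(h_0)$, where $h_0$ is a hermitian form over a quadratic extension. The map $H^1(K,G)\to H^1(K,\mathrm U(h_0))$ has trivial kernel, and such hermitian forms are determined by their trace quadratic forms. Apply (c).
\item[$\bullet$] For trialitarian $D_4$ and for $G_2$, $F_4$, $E_6$, $E_7$, the Rost invariant has trivial kernel \cite{Gar}. Use $\Sha^3(X)=0$.
\item[$\bullet$] For $E_8$, use Theorem \ref{e8}(ii).
\end{itemize}

Suppose finally that (a) fails. Then $r_{d+2}>0$, so $\Sha^{d+2}(X)$ has an element of order two. The fields $K$ and $K_v$ have cohomological dimension at most $d+2$. Over each of them, therefore, $I^{d+2}\cong H^{d+2}(-,\Z/2)$. So there is a form $q\in I^{d+2}K\subset I^3K$ that is locally hyperbolic but not hyperbolic, and (c) fails. This form comes from a torsor under a split spin group. That torsor is nontrivial, and it is locally trivial by the statement on kernels above. So (d) fails too.
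\end{proof}

\begin{remark}
Let $G$ be a quasi-split semisimple simply connected $K$-group, split by a finite Galois extension $L/K$ whose curve satisfies (a). Then $G$ is a product of Weil restrictions of absolutely almost simple groups from subfields of $L$. The groups $\Sha^i$ of these subfields are divisible and killed by $[L:K]$, hence zero. So $\Sha^1(K,G)$ is trivial, with the same proviso on $E_8$. In the study of reductive groups in \cite[\S7.2.3]{Iz1}, this triviality is the only point at which the restrictions on type and rank are used.
\end{remark}

\begin{thebibliography}{OVV}
\footnotesize
\bibitem[An]{An} M. Andr\'e, Localisation de la lissit\'e formelle, \emph{Manuscripta Math.} 13 (1974).
\bibitem[BT]{BT} F. Bruhat, J. Tits, Groupes alg\'ebriques sur un corps local III, \emph{J. Fac. Sci. Univ. Tokyo} 34 (1987).
\bibitem[Ce]{Ce} K. \v{C}esnavi\v{c}ius, Purity for the Brauer group, \emph{Duke Math. J.} 168 (2019).
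\bibitem[Ch1]{Ch1} V. Chernousov, Remark on the Serre mod 5 invariant for groups of type $E_8$, \emph{Math. Notes} 56 (1994).
\bibitem[Ch2]{Ch2} V. Chernousov, On the kernel of the Rost invariant for $E_8$ modulo 3, in \emph{Quadratic forms, linear algebraic groups, and cohomology}, Springer, 2010.
\bibitem[CPS]{CPS} J.-L. Colliot-Th\'el\`ene, R. Parimala, V. Suresh, Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves, \emph{Comment. Math. Helv.} 87 (2012).
\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene, S. Saito, Z\'ero-cycles sur les vari\'et\'es $p$-adiques et groupe de Brauer, \emph{Int. Math. Res. Not.} (1996).
\bibitem[Do]{Do} J.-C. Douai, Le th\'eor\`eme de Tate--Poitou pour les corps de fonctions des courbes d\'efinies sur les corps de s\'eries formelles en une variable sur un corps alg\'ebriquement clos, \emph{Comm. Algebra} 15 (1987).
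\bibitem[Gam]{Gam} F. Gambardella, Kato--Kuzumaki's properties for function fields over higher local fields, arXiv:2504.13100.
\bibitem[Gar]{Gar} S. Garibaldi, The Rost invariant has trivial kernel for quasi-split groups of low rank, \emph{Comment. Math. Helv.} 76 (2001).
\bibitem[Gr]{Gr} A. Grothendieck, Le groupe de Brauer III, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, 1968.
\bibitem[Gre]{Gre} S. Greco, Two theorems on excellent rings, \emph{Nagoya Math. J.} 60 (1976).
\bibitem[HHK]{HHK} D. Harbater, J. Hartmann, D. Krashen, Local-global principles for Galois cohomology, \emph{Comment. Math. Helv.} 89 (2014).
\bibitem[HS]{HS} D. Harari, T. Szamuely, Local-global questions for tori over $p$-adic function fields, \emph{J. Algebraic Geom.} 25 (2016).
\bibitem[Iz1]{Iz1} D. Izquierdo, Th\'eor\`emes de dualit\'e pour les corps de fonctions sur des corps locaux sup\'erieurs et applications arithm\'etiques, arXiv:1405.2056.
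\bibitem[Iz2]{Iz2} D. Izquierdo, Principe local-global pour les corps de fonctions sur des corps locaux sup\'erieurs I, \emph{J. Number Theory} 157 (2015).
\bibitem[Ka1]{Ka1} K. Kato, A generalization of local class field theory by using $K$-groups II, \emph{J. Fac. Sci. Univ. Tokyo} 27 (1980).
\bibitem[Ka2]{Ka2} K. Kato, A Hasse principle for two dimensional global fields, \emph{J. reine angew. Math.} 366 (1986).
\bibitem[KM]{KM} A. Krishna, S. Majumder, The evaluation and Kato filtrations on the Brauer group in finite characteristic, arXiv:2601.15461.
\bibitem[Li]{Li} S. Lichtenbaum, Duality theorems for curves over $p$-adic fields, \emph{Invent. Math.} 7 (1969).
\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.
\bibitem[OVV]{OVV} D. Orlov, A. Vishik, V. Voevodsky, An exact sequence for $K^M_*/2$ with applications to quadratic forms, \emph{Ann. of Math.} 165 (2007).
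\bibitem[Po]{Po} D. Popescu, General N\'eron desingularization and approximation, \emph{Nagoya Math. J.} 104 (1986).
\bibitem[Sa1]{Sa1} S. Saito, Class field theory for curves over local fields, \emph{J. Number Theory} 21 (1985).
\bibitem[Sa2]{Sa2} S. Saito, Arithmetic on two dimensional local rings, \emph{Invent. Math.} 85 (1986).
\bibitem[Se]{Se} N. Semenov, Motivic construction of cohomological invariants, \emph{Comment. Math. Helv.} 91 (2016).
\bibitem[SS]{SS} S. Saito, K. Sato, Zero-cycles on varieties over $p$-adic fields and Brauer groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).
\bibitem[Ti]{Ti} J. Tits, Sur les degr\'es des extensions de corps d\'eployant les groupes alg\'ebriques simples, \emph{C. R. Acad. Sci. Paris} 315 (1992).
\end{thebibliography}

\end{document}
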